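\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\patch}{patch}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[A short proof of the existence of perfect representations]{A short
proof that completely integrally closed local domains have perfect
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a set of valuation rings of a field $F$ whose maximal ideals have
nonzero intersection. Suppose that the intersection $A$ of the rings in $X$ is
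local, completely integrally closed, and not a valuation ring of $F$.
Olberding proved that $A$ is then also the intersection of a closed perfect
set of patch limit points of $X$. We give a short proof from the definitions.
The algebra reduces to the fact that $1/(1+t)$ and $t/(1+t)$ cannot both be
nonunits of a local ring.
\end{abstract}

\maketitle

\section{Introduction}

Krull showed that the subrings of a field $F$ that are integrally closed in
$F$ are exactly the intersections of valuation rings of $F$. A local ring $A$
of this kind is either a valuation ring of $F$ or needs infinitely many of
them \cite[(11.11)]{N}. Olberding \cite[Theorem 3.5]{O} found that much more
is true when $A$ is completely integrally closed and is not a valuation ring
of $F$. If $A$ is the intersection of a set $X$ of valuation rings whose
maximal ideals have a nonzero element in common, then the patch limit points
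of $X$ include a closed perfect set whose intersection is again $A$. The
purpose of this note is to give a short proof of this theorem, with the same
hypotheses and conclusion.

Write $A(X)$ for the intersection of the rings in $X$, $J(X)$ for the
intersection of their maximal ideals, and $\lim(X)$ for the set of patch limit
points of $X$. The proof in \cite{O} rests on the inclusion
$J(\lim X)\subseteq A(X)$, valid when $X$ is infinite and $A(X)$ is local
\cite[Lemma 3.2]{O}. To obtain it, Olberding uses Chevalley's extension
theorem to replace $X$ by a family that dominates $A(X)$, and compares the
limit points of the two families by means of ultrafilters. He then applies
\cite[Lemma 3.1 and Theorem 3.2]{OCpt}, where projective models and
Seidenberg's lemma are used to produce residually transcendental limit points.

None of these steps is needed here. To prove that a set is perfect it is
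enough to rule out one isolated point at a time, so we have only to understand
the deletion of a single valuation ring from a local intersection. This is
done in Lemma~\ref{one}, by a computation with the element $1/(1+t)$ that
involves no topology. Theorem~\ref{main} follows from this lemma and a routine
use of compactness and Zorn's lemma, which is written out in Section~2. We
then deduce the two corollaries of the theorem that are highlighted in
\cite{O}, one of them in a slightly stronger form. Section~4, which is not
used for the theorem, gives a direct proof of the inclusion
$J(\lim X)\subseteq A(X)$ as well, since the results of \cite{O} on Pr\"ufer
intersections depend on it.

Two ideas are kept from Olberding's argument: passing to a minimal patch
closed representation \cite{O,OGraz}, and applying complete integral closure
to an ideal shared by $A$ and a larger ring \cite[Lemma 3.4]{O}. The element
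$1/(1+t)$ is the simplest case of the classical device used by Nagata for
finite intersections of valuation rings \cite[(11.10), (11.11)]{N}.
Intersections of a valuation ring with one other ring were studied by Heinzer
and Ohm \cite{HO} and by Prekowitz \cite{P}, and Lemma~\ref{one} may well be
known in some form. Our contribution is the observation that this lemma
suffices for the theorem. For later work in related directions, see \cite{S}
on the isolated points of the space of all valuation rings over a domain, and
\cite{HLOT} on local intersections and connectedness. We know of no earlier
proof of the theorem other than the one in \cite{O}.

\medskip

{\it Notation and terminology.} Local rings need not be Noetherian. A domain
$A$ is {\it completely integrally closed} if it contains every element $b$ of
its quotient field for which there is $0\ne a\in A$ with $ab^n\in A$ for all
$n\geq 1$. A point is a {\it limit point} of a subset $X$ of a topological
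space if each of its neighborhoods contains some other point of $X$. A space
is {\it perfect} if it has no isolated points.

\section{Properties of the patch topology}

Fix a field $F$. Let $\Zar(F)$ be the set of subrings $V$ of $F$ that contain
$t$ or $1/t$ for every $0\neq t\in F$, and let $\M_V$ be the maximal ideal of
$V$. This section contains only standard facts, with proofs included for
completeness.

\begin{notation}
For $t\in F$ and $X\subseteq\Zar(F)$, put
\[
\U(t)=\{V\in\Zar(F):t\in V\},\qquad \V(t)=\Zar(F)\setminus\U(t),
\]
\[
A(X)=\bigcap_{V\in X}V,\qquad J(X)=\bigcap_{V\in X}\M_V,
\]
where an empty intersection is $F$. Thus $J(X)$ is an ideal of $A(X)$. We call
$X$ a {\it representation} of the ring $A(X)$.
\end{notation}

The {\it patch topology} on $\Zar(F)$ is generated by the sets $\U(t)$ and
$\V(t)$, each of which is therefore both open and closed. It is the only
topology we use. We write $\patch(X)$ for the closure of $X$ and $\lim(X)$ for
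its set of limit points.

The space $\Zar(F)$ is compact and Hausdorff (compare
\cite[Chapter VI, \S 17]{ZS}). Indeed, identifying subsets of $F$ with their
characteristic functions makes it a subspace of the compact Hausdorff space
$\{0,1\}^F$. This subspace is closed, because each instance of the axioms for
a valuation ring concerns the membership of at most three elements of $F$.

For $t\neq 0$, the conditions $t\in V$ and $t\in\M_V$ define the closed sets
$\U(t)$ and $\V(1/t)$. Hence
\begin{equation}\label{closure}
A(\patch X)=A(X)\qquad\text{and}\qquad J(\patch X)=J(X).
\end{equation}

\begin{lemma}[{\cite[(4.2)]{OGraz}}]\label{minimal}
For every $X\subseteq\Zar(F)$, there is a minimal element among the closed
representations of $A(X)$ contained in $\patch(X)$.
\end{lemma}

\begin{proof}
By \eqref{closure}, $\patch(X)$ is a representation of $A(X)$. So a subset of
$\patch(X)$ represents $A(X)$ if and only if it meets $\V(t)$ for every
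$t\in F\setminus A(X)$. Since $\V(t)$ is compact, this property passes to the
intersection of a chain of closed sets, and Zorn's lemma applies.
\end{proof}

\section{Isolated points in local intersections}

The following lemma is the only place in the proof of the theorem where the
ring is required to be local.

\begin{lemma}\label{one}
Let $V\in\Zar(F)$ and $\emptyset\neq Z\subseteq\Zar(F)$. If $A=V\cap A(Z)$ is
a local ring, then $J(Z)\subseteq A$.
\end{lemma}

\begin{proof}
Otherwise there is $t\in J(Z)$ with $t\notin V$. Then $1+t\notin V$, so
$u=1/(1+t)$ lies in $\M_V$. For each $W\in Z$ we have $t\in\M_W$, so $u\in W$
and $1-u=tu\in\M_W$. Thus $u$ and $1-u$ both belong to $A$ and neither is a
unit of $A$. This is impossible in a local ring.
\end{proof}

\begin{theorem}[{Olberding \cite[Theorem 3.5]{O}}]\label{main}
Let $\emptyset\neq X\subseteq\Zar(F)$ with $J(X)\neq 0$. Assume that $A=A(X)$
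is local and completely integrally closed, and that $A\notin\Zar(F)$. Then
$A=A(Y)$ for some closed perfect subset $Y$ of $\Zar(F)$ with
$Y\subseteq\lim(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{minimal}, choose a minimal closed representation
$Y\subseteq\patch(X)$ of $A$. Suppose that $V$ is an isolated point of $Y$.
Then $Z=Y\setminus\{V\}$ is closed, and it is nonempty because $A\neq V$. Fix
$0\neq a\in J(X)$. By \eqref{closure}, $a\in J(Z)$. For any $b\in A(Z)$,
Lemma~\ref{one} gives
\[
ab^n\in J(Z)\subseteq A\qquad\text{for all } n\geq 0.
\]
In particular $b=ab/a$ lies in the quotient field of $A$, and complete
integral closure yields $b\in A$. Hence $A(Z)=A$, contradicting the minimality
of $Y$. So $Y$ is perfect.

Finally, let $N$ be an open neighborhood of a point $V\in Y$. The open set
$N\setminus\{V\}$ meets $Y\subseteq\patch(X)$, so it meets $X$. Therefore
$Y\subseteq\lim(X)$.
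\end{proof}

As in \cite{O}, a classical theorem identifies the space $Y$ when the field is
countable.

\begin{corollary}[{\cite[Corollary 3.6]{O}}]\label{cantor}
If $F$ is countable, the set $Y$ in Theorem~\ref{main} is homeomorphic to the
Cantor set.
\end{corollary}

\begin{proof}
Since $A\neq F$, the set $Y$ is nonempty. As a closed subspace of
$\{0,1\}^F$, it is compact, metrizable and totally disconnected. By Brouwer's
theorem, a nonempty perfect space with these three properties is homeomorphic
to the Cantor set \cite[Corollary 30.4]{W}.
\end{proof}

The next statement is \cite[Corollary 3.7]{O} when $S$ is countable. The usual
bisection argument takes the place of the Baire category theorem and gives a
little more.

\begin{corollary}\label{remove}
Under the hypotheses of Theorem~\ref{main}, $\lim(X)\setminus S$ is a
representation of $A$ for every set $S$ with $|S|<2^{\aleph_0}$.
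\end{corollary}

\begin{proof}
By \eqref{closure}, every member of $\lim(X)$ contains $A$. Let
$t\in F\setminus A$, and let $Y$ be as in the theorem. Then $Y\cap\V(t)$ is a
nonempty clopen subset of $Y$. Any such subset has at least two points, as $Y$
is perfect, so a suitable $\U(s)$ cuts it into two nonempty clopen parts.
Repeating this produces a binary tree of nonempty clopen subsets of
$Y\cap\V(t)$. By compactness each branch has nonempty intersection, and
different branches have disjoint intersections. Thus
$|Y\cap\V(t)|\geq 2^{\aleph_0}$, and some member of $\lim(X)\setminus S$
omits $t$.
\end{proof}

\begin{remark}
It is $\lim(X)$ that must be uncountable, not $X$. For example,
$A=\mathbb{Q}[x,y]_{(x,y)}$ is the intersection of the valuation rings of
$F=\mathbb{Q}(x,y)$ that dominate it
\cite[Chapter VI, \S 1.3, Theorem 3]{B}. Choosing one that omits $t$ for each
$t\in F\setminus A$ gives a countable set $X$ satisfying the hypotheses of
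Theorem~\ref{main}. The remarks in the introduction of \cite{O} that exclude
countable dominating representations should therefore be read as referring to
patch closed representations.
\end{remark}

\section{Limit points in local intersections}

To delete finitely many valuation rings at once, we replace $1+t$ by a
polynomial in $t$ that avoids their maximal ideals. This is Nagata's device
again, with the polynomial chosen as in Euclid's proof that there are
infinitely many primes.

\begin{proposition}[{Olberding \cite[Lemma 3.2]{O}}]\label{limit}
Let $X\subseteq\Zar(F)$ be infinite, and assume that $A=A(X)$ is local. Then
$J(\lim X)\subseteq A$.
\end{proposition}

\begin{proof}
Let $0\neq t\in J(\lim X)$. The compact set $\U(1/t)=\{V:t\notin\M_V\}$
contains no limit point of $X$, so $E=X\cap\U(1/t)$ is finite. Define
\[
f_0=t,\qquad f_k=1+f_0f_1\cdots f_{k-1}\quad(k\geq 1).
\]
Each $f_k$ is the value at $t$ of a nonconstant monic polynomial over
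$\mathbb{Z}$. Hence a valuation ring of $F$ that contains some $f_k$ contains
$t$, and so contains every $f_k$. It follows that if $f_j\in\M_V$, then
$f_k\in 1+\M_V$ for all $k>j$. Thus each $\M_V$ contains $f_k$ for at most one
index $k$, and we can choose $k\geq 1$ so that $f_k\notin\M_V$ for all
$V\in E$.

For $W$ in the nonempty set $X\setminus E$ we have $f_0\in\M_W$, so
$f_k\in 1+\M_W$. Therefore $f_k\neq 0$, the element $u=1/f_k$ lies in every
member of $X$, and $1-u=(f_k-1)u\in\M_W$ is a nonunit of $A$. Since $A$ is
local, $u$ is a unit of $A$. So every member of $X$ contains $f_k$, and hence
contains $t$.
\end{proof}

\end{document}
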